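\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\DT}{\operatorname{grad}\Theta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}}

\title{A short proof of the zero noise selection theorem\\ for pointy gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $d$-dimensional diffusion started at the origin, whose drift is the gradient of a potential that is of order $|x|^{1+\alpha}$, $0<\alpha<1$, in some directions and may be flat in others. Delarue and Maurelli proved that, as the noise vanishes, the particle leaves the origin immediately and follows a direction in which the potential is locally maximal. We give a short and self-contained proof of both statements.

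The argument rests on a single increasing process, the time integral of the squared gradient, which bounds the potential from below and the radius from above. It requires fewer assumptions than the original proof and gives the optimal escape rate.
\end{abstract}

\section{Introduction}

\subsection{Selection by a vanishing noise}

An ordinary differential equation with a continuous right-hand side may have many solutions issued from the same point. A Brownian forcing makes it well posed \cite{Ver}, and one can then ask which deterministic solutions survive when the forcing is turned off. In dimension one, the answer is due to Bafico and Baldi \cite{BB}: at an isolated repulsive singularity, the limit charges only the solutions that leave at once. For power drifts, Gradinaru, Herrmann and Roynette \cite{GHR} described the large deviations. Other proofs of the selection were found by Trevisan \cite{Tre} and by Delarue and Flandoli \cite{DF}, who located the time and distance at which the drift takes over from the noise.

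In higher dimension one must also find the direction of escape. Delarue and Maurelli \cite{DM} settled both questions for a class of gradient drifts that may vanish on a whole sector. Their proof goes through more than twenty intermediate statements. It compares the particle with a Brownian motion by means of BMO martingales, locates the hitting points of the level sets of the potential, drives the particle away from the flat sector, and finally tracks its angle over a sequence of random time windows.

The closest later works assume that the drift points outwards in every direction. Pilipenko and Proske \cite{PP} allow stable noises and treat drifts that are asymptotically radial. Bermolen, Goicoechea and Le\'on \cite{BGL} obtain large deviations for positive homogeneous potentials by spectral methods. Li and Zhang \cite{LZ} consider measurable drifts and, under a separable gradient structure, determine the long time behavior of the angle at fixed noise. These results do not contain the theorems of \cite{DM}, and we know of no other proof of the latter.

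\subsection{The equation and the method}

Let $B$ be a Brownian motion in $\R^d$, $d\ge2$. We study
\begin{equation}\label{eq:sde}
\ud X^\eps_t=\nabla V(X^\eps_t)\,\ud t+\eps\,\ud B_t,\qquad X_0^\eps=0 .
\end{equation}
The example to keep in mind is $V(x)=\Theta(x/|x|)\,|x|^{1+\alpha}$, where $\Theta\ge0$ may vanish on part of the sphere.

The method is best seen when $\eps=0$. Let $(x_t)$ be a solution that enters $\{V>0\}$ at time $0$, and call $A_t=\int_0^t|\nabla V(x_s)|^2\ud s$ its \emph{action}. Then
\begin{equation}\label{eq:idea}
V(x_t)=A_t,\qquad |x_t|^2\le tA_t ,
\end{equation}
the inequality being the usual Cauchy--Schwarz estimate for gradient flows \cite{AGS}. The assumptions bound $|\nabla V|$ from below by a power of $V$ divided by a power of $|x|$. Hence \eqref{eq:idea} closes a differential inequality for $A$, which gives $V(x_t)\ge ct^{(1+\alpha)/(1-\alpha)}$. Since $|x_t|\le Ct^{1/(1-\alpha)}$ in any case, the solution must also stay where $\Theta$ is bounded away from zero.

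Section~\ref{se:2} contains the assumptions and the statements. In Section~\ref{se:3} we show that \eqref{eq:idea} survives the noise, and that the noise forces the action to grow. These two lemmas take the place of Sections 2.5, 3 and 4 of \cite{DM}. In Section~\ref{se:4} we integrate the differential inequality, which replaces Sections 5 and 6.1 of \cite{DM}. The radius is then known up to constants. This makes the angle a small perturbation of a gradient flow on the sphere, and one explicit supermartingale rules out the local minima, see Section~\ref{se:5}.

No result of \cite{DM} is used, but several of its ideas are: the exponential martingale estimate for the potential (Lemma 5.1 there), the lower bound on the Laplacian (proof of Lemma 2.8), the gradient inequality (Lemma 5.4), and the comparison of the angle with a time-changed flow (Section 6.2). The last is an instance of the pseudotrajectory method of Bena\"im and Hirsch \cite{BH}. Our rescaling is the one of \cite{GHR,DF,PP}. The principle that noise prevents convergence to unstable points goes back to Pemantle \cite{Pem}; see \cite{RT} for continuous time. The supermartingale by which we prove it is modelled on the Laplace transform of a squared Bessel process \cite[Chapter XI]{RY}.

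\section{Assumptions and statements}\label{se:2}

\subsection{Assumptions}

We are given exponents $0<\alpha<\beta\le1$ and $p>0$, constants $a_0,c_0,C_0>0$, and a radius $\rho\in(0,\infty]$. The potential $V$ is of class $\mathcal C^1$ and satisfies $|\nabla V(x)|\le C_0|x|^\alpha$ on $\R^d$. The other conditions concern the set $\{0<|x|<\rho\}$ only.

\medskip\noindent\textbf{Assumption A.}
\begin{itemize}
\item[(\textbf{A1})] $V(x)=g(x)|x|^{1+\alpha}+h(x)|x|^{1+\beta}$, where $g$ is locally $\mathcal C^{1,1}$, $0\le g\le C_0$ and $gh=0$.
\item[(\textbf{A2})] $|\Delta V(x)|\le C_0|x|^{\alpha-1}$ a.e.\ on $\{g>0\}$, and $\Delta V\ge0$ a.e.\ on $\{0<g<a_0\}$.
\item[(\textbf{A3})] For some unit vector $u_0$, $g(\lambda u_0)\ge c_0$ for all small $\lambda>0$. Moreover, $|\nabla V(x)|\le C_0|x|^\beta$ in the interior of $\{g=0\}$, and $|\nabla V(x)|\ge c_0V(x)/|x|$ on $\{g>0\}$.
\item[(\textbf{A4})] $|\nabla V(x)|\ge c_0\,g(x)^{p/(p+1)}|x|^\alpha$ on $\{0<g<a_0\}$.
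\end{itemize}
As $g$ is bounded, (\textbf{A4}) remains true, with a new $c_0$, if $p$ is increased. We therefore take $p\ge1$.

For $u\in\Sph$, let $P_u$ be the orthogonal projection onto $u^\perp$. The second assumption involves a function $\Theta:\Sph\to\R_+$ whose spherical gradient $\DT$ is Lipschitz. We write $(\phi^u_t)_{t\ge0}$ for the solution of $\dot\phi=\DT(\phi)$ started at $u$, and $\mathcal S$ and $\mathcal L$ for the sets of local maxima and local minima of $\Theta$ in $\{\Theta>0\}$. A set $\mathcal B\subset\Sph$ is said to be \emph{attracted} if $\sup_{u\in\mathcal B}\dist(\phi^u_t,\mathcal S)\to0$ as $t\to\infty$.

\medskip\noindent\textbf{Assumption B.}
\begin{itemize}
\item[(\textbf{B1})] For $x\in\{g>0\}$ close enough to the origin and $u=x/|x|$,
\[
|g(x)-\Theta(u)|\le C_0|x|,\qquad \bigl|P_u\nabla V(x)-|x|^\alpha\DT(u)\bigr|\le C_0|x|^{1+\alpha}.
\]
\item[(\textbf{B2})] $\mathcal L$ is finite. Each $w\in\mathcal L$ is the center of an open spherical cap $\mathcal U_w$ on which $\Theta$ is $\mathcal C^2$, with spherical Hessian at least $c_0$ times the identity.
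\item[(\textbf{B3})] For every small $a>0$ there is an attracted set $\mathcal B_a$ that contains $\{\Theta\ge a\}\setminus\bigcup_{w\in\mathcal L}\mathcal U_w$, as well as all points within some positive distance of $\mathcal S$.
\end{itemize}

\begin{remark}\label{re:dictionary}
These conditions follow from those of \cite{DM}, up to the values of the constants. Our (\textbf{A1})--(\textbf{A3}) are part of the conditions with the same names there, and (\textbf{A4}) is obtained by eliminating the auxiliary function $L$ from their (A4). Our (\textbf{B1}) and (\textbf{B2}) are their (B2) and (B4-a). Our (\textbf{B3}) follows from their (B3-a), (B3-b) and (B4-b). Their (B1) and (B3-c) are not needed.

In \cite{DM}, $V$ is also required to be globally Lipschitz. This conflicts with a lower bound for $g$ on an unbounded cone, and \cite[Remark 2.1]{DM} allows the conditions to be read near the origin only. The radius $\rho$ covers both readings: global conditions without the Lipschitz requirement ($\rho=\infty$), and a Lipschitz potential satisfying the conditions in a ball ($\rho<\infty$).
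\end{remark}

\subsection{Statements}

Equation \eqref{eq:sde} has a unique strong solution from any starting point, and this solution is strong Markov. This is the theorem of Veretennikov \cite{Ver} for bounded Borel drifts, together with a localization. Put
\[
\gamma:=\frac1{1-\alpha},\qquad s_\eps:=\eps^{2(1-\alpha)/(1+\alpha)} .
\]
In both theorems, $(t_\eps)$ is any family of times such that $t_\eps\to0$ and $t_\eps/s_\eps\to\infty$ as $\eps\to0$.

\begin{theorem}\label{th:escape}
Under Assumption \textbf{A}, there are constants $c_1,C_1>0$ such that, with $t_0:=(\rho/C_1)^{1-\alpha}\in(0,\infty]$,
\[
\lim_{\eps\to0}\PP\Bigl(\forall t\in[t_\eps,t_0):\ |X^\eps_t|\le C_1t^\gamma,\ \ V(X^\eps_t)\ge c_1t^{(1+\alpha)\gamma},\ \ g(X_t^\eps)\ge c_1C_1^{-1-\alpha}\Bigr)=1 .
\]
\end{theorem}

\begin{theorem}\label{th:angle}
Under Assumptions \textbf{A} and \textbf{B}, for every $r>0$ there is $t_r>0$ such that
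\[
\lim_{\eps\to0}\PP\Bigl(\forall t\in[t_\eps,t_r]:\ X^\eps_t\ne0,\ \ \dist\Bigl(\frac{X^\eps_t}{|X^\eps_t|},\mathcal S\Bigr)\le r\Bigr)=1 .
\]
\end{theorem}

Theorem~\ref{th:escape} contains \cite[Theorem 2.5]{DM}, which asserts that $g(X_t^\eps)>0$ and $V(X^\eps_t)\ge((1-\psi)c(t-t_\eps))^{1/(1-\psi)}$ on a fixed time interval, for some $c>0$ and $\psi\in(0,1)$. Here $\psi=2\alpha/(1+\alpha)$ whatever the value of $p$, and the upper bound on $|X_t^\eps|$ shows that this exponent is optimal. Theorem~\ref{th:angle} contains \cite[Theorem 2.6]{DM}, where the probability is at least $1-\pi$ and the final time depends on $\pi$.

\medskip\noindent\textbf{Notation and tools.} The letters $c,C$ denote positive constants that depend only on $V$ and $d$ and may change from line to line. For a path $f$ we put $f^*_t:=\sup_{s\le t}|f_s|$. If $M$ is a continuous local martingale with $M_0=0$, the maximal inequality for the nonnegative supermartingale $\exp(M/2-\langle M\rangle/8)$ gives
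\begin{equation}\label{eq:exp}
\PP\Bigl(\sup_{t\ge0}\bigl(M_t-\tfrac14\langle M\rangle_t\bigr)\ge z\Bigr)\le e^{-z/2},\qquad z\ge0.
\end{equation}
We also use It\^o's formula for locally $\mathcal C^{1,1}$ functions, with the Laplacian defined a.e.\ \cite[Section 2.10]{Kry}. It follows by mollification, since the solution has a density at each positive time.

\subsection{Rescaling}

Let $\ell:=\eps^{2/(1+\alpha)}$, so that $s_\eps^\gamma=\ell$. The process $Y_t:=\ell^{-1}X^\eps_{s_\eps t}$ solves
\[
\ud Y_t=b(Y_t)\,\ud t+\ud W_t,\qquad b(y):=\ell^{-\alpha}\nabla V(\ell y),
\]
where $W_t:=s_\eps^{-1/2}B_{s_\eps t}$ is a standard Brownian motion. We omit $\eps$ from the notation. Since $|b(y)|\le C_0|y|^\alpha$, we have $Y_t^*\le|Y_0|+W_t^*+C_0t(Y_t^*)^\alpha$, and therefore
\begin{equation}\label{eq:apriori}
Y^*_t\le 2\bigl(|Y_0|+W^*_t\bigr)+(2C_0t)^\gamma .
\end{equation}
Instead of the whole potential, we use only its leading part
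\[
U(y):=g(\ell y)|y|^{1+\alpha}\quad(0<|y|<\rho/\ell),\qquad U(0):=0 .
\]
This removes $h$ from It\^o's formula. Set $q:=(p-\alpha)/(p+1)\in(0,1)$ and $\mu:=(1-\alpha)/(p+1)$.

\begin{lemma}\label{le:U}
There are $\kappa\in(0,\frac12]$ and a closed ball $D$ centered at $0$, both independent of $\eps$, such that the following holds in $\{|y|<\rho/\ell\}$.
\begin{itemize}
\item[(i)] On $\{U>0\}$, $b=\nabla U$. On $\{U=0\}$, $\nabla U=0$ and $|b(y)|\le C_0\ell^{\beta-\alpha}|y|^\beta$.
\item[(ii)] $|\nabla U(y)|^2\ge c\,U(y)^{1+q-\mu}|y|^{-2q}$ for $y\ne0$.
\item[(iii)] $\Delta U\ge-\frac12|\nabla U|^2$ a.e.\ outside $D$.
\item[(iv)] If $0<\lambda\le c/\ell$ and $|y-\lambda u_0|\le\kappa\lambda$, then $U(y)\ge c\lambda^{1+\alpha}$ and $|\nabla U(y)|^2\ge c\lambda^{2\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the open set $\{U>0\}$, $U(y)=\ell^{-1-\alpha}V(\ell y)$. On $\{U=0\}$, $U$ is minimal, so $\nabla U=0$. The bound on $b$ is (\textbf{A3}) in the interior of this set. On its boundary, $b=\nabla U=0$ by continuity.

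(ii) Write $G:=g(\ell y)=U(y)/|y|^{1+\alpha}$. If $G\ge a_0$, (\textbf{A3}) gives $|\nabla U|\ge c|y|^\alpha$. With (\textbf{A4}), we get $|\nabla U|\ge cG^{p/(p+1)}|y|^\alpha$ everywhere. The square of this inequality is (ii).

(iii) Away from $0$, the map $\nabla U$ is locally Lipschitz. It vanishes on $\{G=0\}$, so its derivative vanishes a.e.\ on that set. On $\{0<G<a_0\}$, $\Delta U\ge0$. On $\{G\ge a_0\}$, $|\Delta U|\le C_0|y|^{\alpha-1}\le C|y|^{-1-\alpha}|\nabla U|^2$.

(iv) We have $U(\lambda u_0)\ge c_0\lambda^{1+\alpha}$, and $|\nabla U(y)|\le C_0|y|^\alpha$ by (i). This gives the first bound for small $\kappa$. The second follows from $|\nabla U|\ge c_0U/|y|$.
\end{proof}

\section{The action near zero}\label{se:3}

Let $\zeta$ be the exit time of $Y$ from $\{|y|<\rho/\ell\}$. We define the action, and the contribution of $h$, by
\[
A_t:=\int_0^{t\wedge\zeta}|\nabla U(Y_s)|^2\,\ud s,\qquad I_t:=\int_0^{t\wedge\zeta}|b(Y_s)|\,\mathbf 1_{\{U(Y_s)=0\}}\,\ud s .
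\]
When $Y_0=0$, Lemma~\ref{le:U}(i) and the Cauchy--Schwarz inequality give the second half of \eqref{eq:idea}:
\begin{equation}\label{eq:CS}
|Y_t-W_t|\le\sqrt{tA_t}+I_t,\qquad t<\zeta .
\end{equation}
Also $I_T\le C_0\ell^{\beta-\alpha}T(Y^*_T)^\beta$. By \eqref{eq:apriori}, for each fixed $T$,
\begin{equation}\label{eq:I}
\lim_{\eps\to0}\PP(\zeta>T,\ I_T\le1)=1 .
\end{equation}

\subsection{The potential dominates the action}

Here is the first half of \eqref{eq:idea}.

\begin{lemma}\label{le:energy}
For $Y_0=0$ and $\eps$ small, $K:=\sup_{t<\zeta}\bigl(\frac12A_t-U(Y_t)\bigr)$ is nonnegative and satisfies $\E[K]\le C$.
\end{lemma}

\begin{proof}
We let $Y$ start from any $y\in D$. Put $\sigma:=\inf\{t\in[1,\zeta):Y_t\in D\}$, with $\inf\emptyset=\infty$, and let $v$ be a bound for $U$ on $D$ that does not depend on $\eps$.

\step{First step} The martingale $M_t:=\int_0^{t\wedge\zeta}\nabla U(Y_s)\cdot\ud W_s$ has bracket $A$. By \eqref{eq:exp}, the variable
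\[
\xi:=\sup_{t\ge1}\bigl(M_1-M_t-\tfrac14(A_t-A_1)\bigr)\ge0
\]
satisfies $\PP(\xi\ge z)\le e^{-z/2}$, also conditionally on the past at time $1$. By Lemma~\ref{le:U}(i) and (iii), $\nabla U\cdot b+\frac12\Delta U\ge\frac34|\nabla U|^2$ a.e.\ outside $D$. It\^o's formula then yields
\begin{equation}\label{eq:excursion}
U(Y_t)\ge U(Y_1)+\tfrac12(A_t-A_1)-\xi,\qquad 1\le t\le\sigma,\quad t<\zeta .
\end{equation}

\step{Second step} We show that $\PP_y(\sigma=\infty)\ge\pi_0$, for some $\pi_0>0$ independent of $y\in D$ and of small $\eps$. For $\lambda\ge1$, the event $\{\sup_{t\le1}|W_t-t\lambda u_0|\le1\}$ has positive probability. On this event, \eqref{eq:apriori} gives $Y_1^*\le C\lambda$, and hence
\[
|Y_1-\lambda u_0|\le|y|+1+C_0(Y_1^*)^\alpha\le C\lambda^\alpha .
\]
Since $\alpha<1$, Lemma~\ref{le:U}(iv) allows us to fix $\lambda$ so large that $\zeta>1$ and $U(Y_1)\ge v+2$ on this event, for all small $\eps$. With conditional probability at least $1-e^{-1}$ we also have $\xi<2$. Then \eqref{eq:excursion} keeps $U(Y_t)$ strictly above $v$, so that $\sigma=\infty$.

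\step{Conclusion} Let $K_n$ be the supremum of $(\frac12A_t-U(Y_t))^+$ over $t<n\wedge\zeta$, and put $k_n:=\sup_{y\in D}\E_y[K_n]$. By \eqref{eq:apriori}, $\sup_{y\in D}\E_y[A_1]\le C$ and $k_n<\infty$. Since $U\ge0$, \eqref{eq:excursion} gives $\frac12A_t-U(Y_t)\le\frac12A_1+\xi$ for all $t\le\sigma$ with $t<\zeta$. In particular, $\frac12A_\sigma\le\frac12A_1+\xi+v$ if $\sigma<\infty$. Therefore
\[
K_n\le\tfrac12A_1+\xi+v+\mathbf 1_{\{\sigma<\infty\}}K_n',
\]
where $K_n'$ is the functional $K_n$ of the path $(Y_{\sigma+t})_{t\ge0}$. The strong Markov property gives $k_n\le C+(1-\pi_0)k_n$, that is, $k_n\le C/\pi_0$. It remains to let $n\to\infty$.
\end{proof}

\subsection{The action becomes large}

From now on $Y_0=0$. If the action stayed bounded, \eqref{eq:CS} would force $Y$ to follow $W$ into the cone around $u_0$, where the action grows.

\begin{lemma}\label{le:large}
For every $N\ge1$, $\ \lim_{T\to\infty}\limsup_{\eps\to0}\PP(A_T\le N)=0$.
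\end{lemma}

\begin{proof}
Put $\lambda:=(\sqrt{2N}+2)/\kappa$ and, for integers $n\ge1$,
\[
\Gamma_n:=n^{-1/2}\sup_{n\le t\le2n}\bigl|W_t-\lambda\sqrt n\,u_0\bigr| .
\]
By scaling, $\PP(\Gamma_n\le\frac12)$ is a positive constant, so $\liminf_n\Gamma_n\le\frac12$ with positive probability. This lower limit is unchanged if $W_t$ is replaced by $W_t-W_m$, for any $m$. By Kolmogorov's zero-one law, $\Gamma_n\le1$ for infinitely many $n$, almost surely.

Suppose that $A_T\le N$, $\zeta>T$, $I_T\le1$, and $\Gamma_n\le1$ for some $n\le T/2$. For $t\in[n,2n]$, \eqref{eq:CS} gives
\[
|Y_t-\lambda\sqrt n\,u_0|\le\sqrt{2nN}+1+\sqrt n\le\kappa\lambda\sqrt n .
\]
If $\eps$ is small, depending on $T$ and $N$, Lemma~\ref{le:U}(iv) shows that $N\ge A_{2n}\ge cn$. With \eqref{eq:I}, we obtain
\[
\limsup_{\eps\to0}\PP(A_T\le N)\le\PP\bigl(\Gamma_n>1\text{ for all }n\in(N/c,\,T/2]\bigr),
\]
and the right-hand side tends to $0$ as $T\to\infty$.
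\end{proof}

\section{Leaving the origin: Proof of Theorem~\ref{th:escape}}\label{se:4}

The rest of the proof of Theorem~\ref{th:escape} is pathwise. Set $C_1:=2+(2C_0)^\gamma$, which fixes $t_0$.

\begin{proposition}\label{pr:rate}
There is $c_1>0$ such that the event $\mathcal E_T$ on which
\begin{equation}\label{eq:rate}
|Y_t|\le C_1t^\gamma\qquad\text{and}\qquad U(Y_t)\ge c_1t^{(1+\alpha)\gamma}
\end{equation}
for all $t\in[T,t_0/s_\eps)$ satisfies $\lim_{T\to\infty}\liminf_{\eps\to0}\PP(\mathcal E_T)=1$.
\end{proposition}

\begin{proof}
\textit{First step.} Let $\pi>0$. Choose $N\ge1$ by Lemma~\ref{le:energy}, and then $S\ge3$ by Lemma~\ref{le:large} and the law of the iterated logarithm. In view of \eqref{eq:I}, we can do so in such a way that, for small $\eps$, with probability at least $1-\pi$,
\[
4K\le N<A_S,\qquad I_S\le1,\qquad W^*_t\le\sqrt{t\log t}\quad\text{for all }t\ge S .
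\]
We work on this event. By \eqref{eq:apriori}, $Y_t^*\le C_1t^\gamma$ for $t\ge S$. This is the first bound in \eqref{eq:rate}, and it shows that $\zeta\ge t_0/s_\eps$ for small $\eps$.

For $S\le t<\zeta$, the definition of $K$ gives
\begin{equation}\label{eq:UA}
U(Y_t)\ge\tfrac12A_t-K\ge\tfrac14A_t>0 .
\end{equation}
So $I$ is constant after time $S$, and \eqref{eq:CS} gives $|Y_t|^2\le9t\max(A_t,\log t)$. Inserting both bounds in Lemma~\ref{le:U}(ii), we get
\begin{equation}\label{eq:ode}
\frac{\ud}{\ud t}A_t^\mu=\mu A_t^{\mu-1}|\nabla U(Y_t)|^2\ge c\Bigl(\frac{A_t}{|Y_t|^2}\Bigr)^q\ge c\,t^{-q}\min\Bigl(1,\frac{A_t}{\log t}\Bigr)^q .
\end{equation}

\step{Second step} We integrate \eqref{eq:ode} over $[t/2,t]$ twice, always with $t<\zeta$. Using only $A\ge1$, we find $A_t^\mu\ge c\,t^{1-q}(\log t)^{-q}$ for $t\ge2S$. As $q<1$, there is a deterministic $S'\ge2S$, independent of $\eps$, such that $A_t\ge\log t$ for $t\ge S'$. The minimum in \eqref{eq:ode} then equals $1$, so $A_t^\mu\ge c\,t^{1-q}$ for $t\ge2S'$.

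Since $(1-q)/\mu=(1+\alpha)\gamma$, \eqref{eq:UA} gives the second bound in \eqref{eq:rate}, with a constant $c_1$ that does not depend on $\pi$. Thus $\liminf_{\eps\to0}\PP(\mathcal E_T)\ge1-\pi$ for $T\ge2S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:escape}]
For each fixed $T$, we have $t_\eps\ge Ts_\eps$ when $\eps$ is small. Since $s_\eps^\gamma=\ell$, on $\mathcal E_T$ the bounds \eqref{eq:rate} read
\[
|X^\eps_t|\le C_1t^\gamma,\qquad g(X^\eps_t)|X^\eps_t|^{1+\alpha}\ge c_1t^{(1+\alpha)\gamma},\qquad t\in[t_\eps,t_0).
\]
They imply $g(X^\eps_t)\ge c_1C_1^{-1-\alpha}$. Hence $h(X^\eps_t)=0$, and the second bound is the required bound on $V(X^\eps_t)$. Let $\eps\to0$ and then $T\to\infty$.
\end{proof}

\section{Choosing a direction: Proof of Theorem~\ref{th:angle}}\label{se:5}

Assumption \textbf{B} is now also in force. We fix $a>0$, small enough for (\textbf{B3}), with $2a\le c_1C_1^{-1-\alpha}$.

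\subsection{The flow on the sphere}

Choose $\delta\in(0,1]$ so that the caps $\mathcal V_w:=\{u\in\Sph:|u-w|<\delta\}$, $w\in\mathcal L$, are pairwise disjoint and $\mathcal V_w\subset\mathcal U_w$.

\begin{lemma}\label{le:flow}
For $u\in\mathcal V_w$,
\begin{equation}\label{eq:cap}
u\cdot w\ge\tfrac12,\qquad (u-w)\cdot\DT(u)\ge\tfrac12c_0|u-w|^2 .
\end{equation}
Moreover, the set $\mathcal A:=\mathcal B_a\cup\bigl(\{\Theta\ge a\}\setminus\bigcup_w\mathcal V_w\bigr)$ is attracted.
\end{lemma}

\begin{proof}
Let $u\in\mathcal U_w$ be at geodesic distance $\vartheta>0$ from $w$, and let $n$ be the unit tangent at $u$ to a shortest geodesic from $w$. Integrating (\textbf{B2}) along this geodesic gives $n\cdot\DT(u)\ge c_0\vartheta$. We have $P_u(u-w)=(\sin\vartheta)n$. If $|u-w|\le1$, then $u\cdot w=\cos\vartheta\ge\frac12$ and $\vartheta\sin\vartheta\ge1-\cos^2\vartheta\ge\frac12|u-w|^2$. This proves \eqref{eq:cap}.

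By \eqref{eq:cap}, the flow cannot enter any $\mathcal V_w$ from outside. Also, $\Theta$ increases along the flow at rate $|\DT|^2$, which is at least $(c_0\delta)^2$ on $\mathcal U_w\setminus\mathcal V_w$. A trajectory issued from $\{\Theta\ge a\}\setminus\bigcup_w\mathcal V_w$ thus spends a time at most $\max\Theta/(c_0\delta)^2$ in $\bigcup_w\mathcal U_w$. By (\textbf{B3}), it reaches $\mathcal B_a$ within a bounded time.
\end{proof}

\subsection{Dynamics of the angle}

Write $R_t:=|Y_t|$ and $\theta_t:=Y_t/R_t$. Take $t_r\in(0,t_0)$ so small that (\textbf{B1}) applies for $|x|\le C_1t_r^\gamma$ and that $C_0C_1t_r^\gamma\le a$. We will decrease $t_r$ once more below.

For $T\ge1$ and $\eps$ small, let $\tau$ be the minimum of $t_r/s_\eps$ and of the infimum of the times $t\ge T$ at which \eqref{eq:rate} fails. On $\mathcal E_T$, $\tau=t_r/s_\eps$. For $T\le t<\tau$, we have $g(\ell Y_t)\ge2a$ and $\ell R_t\le C_1t_r^\gamma$. Since $U(y)\le C_0|y|^{1+\alpha}$, \eqref{eq:rate} and (\textbf{B1}) give
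\begin{equation}\label{eq:R}
ct^\gamma\le R_t\le C_1t^\gamma,\qquad\Theta(\theta_t)\ge a .
\end{equation}
On the same interval, It\^o's formula and (\textbf{B1}) give
\begin{equation}\label{eq:theta}
\begin{split}
\ud\theta_t&=R_t^{\alpha-1}\DT(\theta_t)\,\ud t+\ud H_t,\qquad H_T:=0,\\
\ud H_t&=\Bigl(\eta_t-\frac{d-1}{2R_t^2}\,\theta_t\Bigr)\ud t+\frac1{R_t}P_{\theta_t}\ud W_t,\qquad|\eta_t|\le C_0\ell R_t^\alpha .
\end{split}
\end{equation}

\subsection{Leaving a local minimum}

\begin{lemma}\label{le:min}
For every $w\in\mathcal L$ and $T\ge1$,
\[
\lim_{T'\to\infty}\limsup_{\eps\to0}\PP\bigl(\tau>T'\text{ and }\theta_t\in\mathcal V_w\text{ for all }t\in[T,T']\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Fix $T'\ge T+1$. We work on $\{\tau>T,\ \theta_T\in\mathcal V_w\}$ and stop all processes at $T'$, at $\tau$, or when $\theta$ leaves $\mathcal V_w$, whichever comes first. For small $\eps$, \eqref{eq:R} ensures that $2|\eta_t|\le\frac14R_t^{-2}$ up to that time.

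Let $Z_t:=|\theta_t-w|^2=2-2w\cdot\theta_t$. By \eqref{eq:theta} and \eqref{eq:cap}, its drift is
\[
2R_t^{\alpha-1}(\theta_t-w)\cdot\DT(\theta_t)+(d-1)R_t^{-2}\,w\cdot\theta_t-2w\cdot\eta_t\ \ge\ c_0R_t^{\alpha-1}Z_t+\tfrac14R_t^{-2}.
\]
Its bracket grows at rate $4R_t^{-2}|P_{\theta_t}w|^2\le4R_t^{-2}Z_t$. By \eqref{eq:R}, there are constants $k,C_2>0$, depending only on $V$ and $d$, such that the drift is at least $kZ_t/t+kt^{-2\gamma}$ and the rate of the bracket is at most $2C_2t^{-2\gamma}Z_t$.

Put $Q_t:=t^{-k}Z_t$ and $m_t:=t^{-k-2\gamma}$. Then $Q$ has drift at least $km_t$, and its bracket grows at rate at most $2C_2m_tQ_t$. Define
\[
\Phi_t:=(T')^{-k}+C_2\int_t^{T'}m_s\,\ud s,\qquad F_t:=\Phi_t^{-k/C_2}\exp(-Q_t/\Phi_t).
\]
By It\^o's formula, the drift of $F$ is at most
\[
F_t\Bigl[\Bigl(\frac{km_t}{\Phi_t}-\frac{C_2m_tQ_t}{\Phi_t^2}\Bigr)-\frac{km_t}{\Phi_t}+\frac{C_2m_tQ_t}{\Phi_t^2}\Bigr]=0 .
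\]
So $F$ is a nonnegative supermartingale. Its initial value is at most $(C_2\int_T^{T+1}m_s\ud s)^{-k/C_2}$, which does not depend on $T'$ or $\eps$. On the event in the statement, $F_{T'}=(T')^{k^2/C_2}\exp(-Z_{T'})\ge e^{-1}(T')^{k^2/C_2}$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:angle}]
By (\textbf{B3}), we may decrease $r$ so that $\{\dist(\cdot,\mathcal S)\le r\}\subset\mathcal A$. By Lemma~\ref{le:flow}, there is $\Sigma>0$ such that
\begin{equation}\label{eq:attract}
\dist(\phi^u_s,\mathcal S)\le r/2\qquad\text{for all }u\in\mathcal A,\ s\ge\Sigma .
\end{equation}
Let $\Lambda$ be a Lipschitz constant of $\DT$, and put $\chi:=\frac r4e^{-2\Lambda\Sigma}$.

\step{First step} We use \eqref{eq:R}, the identity $\alpha\gamma+1=\gamma$ and the fact that $2\gamma>1$. On $[T,\tau]$, the drift part of $H$ has total variation at most
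\[
C\ell\int_0^{t_r/s_\eps}t^{\alpha\gamma}\,\ud t+C\int_T^\infty t^{-2\gamma}\,\ud t\le Ct_r^\gamma+CT^{1-2\gamma},
\]
and the martingale part has total bracket at most $CT^{1-2\gamma}$. We fix $t_r$ so that $Ct_r^\gamma\le\chi/2$.

Let $\pi>0$. By Doob's inequality and Proposition~\ref{pr:rate}, we can choose $T$ so that, for small $\eps$, with probability at least $1-\pi$,
\begin{equation}\label{eq:good}
\tau=t_r/s_\eps\qquad\text{and}\qquad\sup_{T\le t\le\tau}|H_t|\le\chi .
\end{equation}
A continuous path that stays in $\bigcup_w\mathcal V_w$ stays in one of these caps. By Lemma~\ref{le:min} and the second bound in \eqref{eq:R}, we can therefore choose $T'$ so that, for small $\eps$, with probability at least $1-2\pi$, \eqref{eq:good} holds and $\theta_t\in\mathcal A$ for some $t\in[T,T']$. We work on this event.

\step{Second step} Let $\hat\theta$ be the path $(\theta_t)_{T\le t\le\tau}$ in the clock $s=\int_T^tR_{t'}^{\alpha-1}\ud t'$. All times below are restricted to the range of this clock. By \eqref{eq:theta} and \eqref{eq:good},
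\[
\Bigl|\hat\theta_{s+s'}-\hat\theta_s-\int_s^{s+s'}\DT(\hat\theta_z)\,\ud z\Bigr|\le2\chi .
\]
Gronwall's lemma gives $|\hat\theta_{s+s'}-\phi^{\hat\theta_s}_{s'}|\le2\chi e^{2\Lambda\Sigma}=r/2$ for $0\le s'\le2\Sigma$. If $\hat\theta_s\in\mathcal A$, then \eqref{eq:attract} shows that $\dist(\hat\theta,\mathcal S)\le r$ on $[s+\Sigma,s+2\Sigma]$. In particular $\hat\theta_{s+\Sigma}\in\mathcal A$. By induction, $\dist(\hat\theta,\mathcal S)\le r$ from time $s+\Sigma$ on.

By \eqref{eq:R}, $R_t^{\alpha-1}\ge C_1^{\alpha-1}/t$. The clock thus advances by at least $\Sigma$ between $T'$ and $T'':=T'\exp(C_1^{1-\alpha}\Sigma)$. Hence $Y_t\ne0$ and $\dist(\theta_t,\mathcal S)\le r$ for all $t\in[T'',t_r/s_\eps]$. As $T''$ does not depend on $\eps$, we have $t_\eps\ge T''s_\eps$ for small $\eps$. The probability in Theorem~\ref{th:angle} is then at least $1-2\pi$. Since $t_r$ was chosen before $\pi$, and $\pi$ is arbitrary, the proof is complete.
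\end{proof}

\end{document}
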